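\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\mB}{\mathscr B}
\newcommand{\bu}{\mathbf u}

\begin{document}

\begin{center}
\textbf{\Large Completeness of the algebraic Bethe ansatz\\[1ex]
for the homogeneous open XXX model\\[1ex]
with triangular boundary matrices}\\[3ex]
MSC numbers (2020): 82B23; 81R12\\
Keywords: Algebraic Bethe ansatz; completeness; open spin chain; Jordan blocks
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
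\end{center}

\begin{abstract}
\textsl{Belliard, Cramp\'e and Ragoucy attached a vector to each regular solution of the Bethe equations of the open XXX chain with two triangular boundaries. We prove that these vectors form a basis for the homogeneous chain of every length, under an explicit arithmetic condition on the boundary parameters whose constant is optimal. At a given length, it follows that one boundary can be chosen freely, and that only finitely many strengths of the other must be excluded. We also prove completeness for two boundaries of equal generic strength. Finally, for non-commuting boundaries of arbitrary real strengths, we find the Jordan structure of the transfer matrix.}
\end{abstract}

\medskip

The algebraic Bethe ansatz produces a vector from each solution of the Bethe equations with distinct, non-singular roots. It does not show that this vector is non-zero, nor that there are enough solutions. For the closed XXX chain, both facts are known for generic twist and inhomogeneities \cite{TV}. For the homogeneous chain, which is the one with a local Hamiltonian, roots may become singular. There, completeness was proved after replacing the Bethe equations by a Wronskian equation \cite{MTV,CLV}.

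For the open chain, Sklyanin's ansatz \cite{Skl} was extended to one triangular boundary in \cite{MMR}, and to two by Belliard, Cramp\'e and Ragoucy \cite{BCR} (see also \cite{AMS}). Frassek \cite{Fra} then mapped the eigenvectors of the diagonal chain to those of the triangular chain, assuming a non-degenerate spectrum. General boundaries can be treated with an inhomogeneous Baxter equation \cite{CYSW} and modified Bethe vectors \cite{BC,ABGP}. Separation of variables describes the whole spectrum when the inhomogeneities are generic \cite{KMN,KMNT}. For the homogeneous chain with diagonal boundaries, Nepomechie \cite{Nep} found a Wronskian equation, and the completeness of the related $Q$-systems has been tested numerically \cite{Nep,HHLT}. These works do not show that the roots of the homogeneous chain are distinct and non-singular.

In this letter we prove that the ansatz of \cite{BCR} is complete for the homogeneous chain in its original form, with no regularization, for an explicit set of boundary parameters which does not depend on the length. Diagonal boundaries are included. We also show that completeness cannot hold for all parameters, and we describe the Jordan blocks which appear at resonant values.

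Two observations are used. First, modulo $2$ the $R$-matrix satisfies the free-fermion condition, and the Wronskian of two polynomials depends only on their product. This keeps the Bethe roots apart. Second, when one boundary is strictly triangular and the other diagonal, the Bethe vector has an explicit non-zero component along the pseudo-vacuum. This removes the need for a norm formula.

\section{Boundary matrices and transfer matrix}

\subsection{Transfer matrix}

Let $\cH=(\CC^2)^{\otimes L}$ with $L\geq1$, and let $R(u)=u+\cP$, where $\cP$ is the permutation of $\CC^2\otimes\CC^2$. We set
\[
T_a(u)=R_{a1}(u)\cdots R_{aL}(u),\qquad \widehat T_a(u)=R_{aL}(u)\cdots R_{a1}(u).
\]
The boundary matrices depend on four complex parameters:
\begin{equation}
K(u)=\begin{pmatrix}1+\alpha u& c\,u\\0&1-\alpha u\end{pmatrix},\qquad
\overline K(u)=\begin{pmatrix}1+\beta(u+1)&-\bar c\,(u+1)\\0&1-\beta(u+1)\end{pmatrix}.
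\end{equation}
We call $\alpha$ and $\beta$ the strengths of the boundaries. The two matrices commute if and only if $\alpha\bar c+\beta c=0$. The transfer matrices
\begin{equation}
t(u)=\tfrac12\,\mathrm{tr}_a\big(\overline K_a(u)B_a(u)\big),\qquad B_a(u)=T_a(u)K_a(u)\widehat T_a(u),
\end{equation}
commute with each other \cite{Skl}, and therefore with the Hamiltonian
\[
H=\tfrac12\,t'(0)=\sum_{j=1}^{L-1}\cP_{j,j+1}+\tfrac12\overline K_1(0)+\tfrac12K'_L(0).
\]
In the notation of \cite{BCR}, we have taken $\xi_j=0$, $\eta=a=\bar a=1$, $b=\alpha$ and $\bar b=-\beta$. Every homogeneous chain with $a\bar a\neq0$ can be scaled to this form. We have also multiplied $B(u)$ by $(1-u^2)^L$ and inserted a factor $\frac12$ in the trace. The strengths enter the spectrum through the polynomial
\begin{equation}
k(u)=(1+\alpha u)(1+\beta u)=k_0+k_1u+k_2u^2 .
\end{equation}

\subsection{Number of excitations}\label{sec:exc}

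Let $\cH_N$ be the span of the states with $N$ spins down, and let $\cH_{\leq N}=\cH_0\oplus\dots\oplus\cH_N$. The pseudo-vacuum $|\Omega\rangle$ spans $\cH_0$. Put $\mB(u)=B_{12}(u)$, and write $t_0(u)$, $\mB_0(u)$ for the operators with $c=\bar c=0$. Then $t_0(u)$ preserves each $\cH_N$, and $t(u)-t_0(u)$ maps $\cH_N$ to $\cH_{\leq N-1}$. Moreover,
\begin{equation}\label{eq:B}
\mB(u)=\mB_0(u)+c\,u\,T_{11}(u)\widehat T_{22}(u).
\end{equation}
The first term maps $\cH_N$ to $\cH_{N+1}$. The second preserves $\cH_N$, and multiplies $|\Omega\rangle$ by $c\,u^{L+1}(u+1)^L$.

Transposition in all spaces exchanges $T$ and $\widehat T$, so $t_0(u)$ is a symmetric matrix. For real $\alpha,\beta$, its coefficients in $u$ are commuting real symmetric matrices, and hence are simultaneously diagonalizable.

\section{Completeness of the algebraic Bethe ansatz}

\subsection{Bethe vectors}

We call $\bu=\{u_1,\dots,u_N\}$ \emph{admissible} if, for all $j$ and all $i\neq j$,
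\[
u_j\notin\{0,-\tfrac12,-1\},\quad k(u_j)k(-u_j-1)\neq0,\quad u_i-u_j\notin\{0,\pm1\},\quad u_i+u_j\notin\{0,-1,-2\}.
\]
With the functions
\[
f(u,v)=\frac{(u-v-1)(u+v)}{(u-v)(u+v+1)},\qquad h(u,v)=\frac{(u-v+1)(u+v+2)}{(u-v)(u+v+1)},
\]
the Bethe equations are $\cE_1=\dots=\cE_N=0$, where
\begin{equation}\label{eq:bethe}
\cE_j=(u_j+1)^{2L}k(u_j)\prod_{i\neq j}f(u_j,u_i)-u_j^{2L}\,k(-u_j-1)\prod_{i\neq j}h(u_j,u_i).
\end{equation}
Solutions are counted up to permutations and reflections $u_j\mapsto-u_j-1$. Thus a solution is the same as the polynomial $Q(y)=\prod_j(y-u_j^2-u_j)$. Define a linear operator $\Delta$ on $\CC[y]$ by
\begin{equation}\label{eq:Delta}
(2u+1)\,(\Delta Q)(u^2+u)=(u+1)^{2L+1}k(u)\,Q(u^2-u)+u^{2L+1}k(-u-1)\,Q\big((u+1)(u+2)\big).
\end{equation}
This makes sense because the right-hand side changes sign under $u\mapsto-u-1$. For admissible $\bu$, the Bethe equations say that $\Lambda=\Delta Q/Q$ is a polynomial.

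The Bethe vector of \cite{BCR} is
\begin{equation}\label{eq:BV}
|\Phi(\bu)\rangle=\sum_{I\subset\{1,\dots,N\}}W_I\prod_{i\in I}\mB(u_i)|\Omega\rangle ,
\end{equation}
where, denoting by $\overline I$ the complement of $I$,
\[
W_I=\prod_{i\in\overline I}\Big(\bar c\,u_i^{2L+1}\,\frac{\alpha(u_i+1)-1}{1+\beta u_i}\prod_{j\neq i}h(u_i,u_j)\Big)
\prod_{\substack{i,j\in\overline I\\ i<j}}\frac1{h(u_i,u_j)f(u_i,u_j)} .
\]
The main theorem of \cite{BCR} states that every admissible solution satisfies
\begin{equation}\label{eq:BCR}
t(u)|\Phi(\bu)\rangle=\Lambda(u^2+u)\,|\Phi(\bu)\rangle .
\end{equation}
Its proof uses only the exchange relations and the action on $|\Omega\rangle$, so it is not affected by our normalization. For $\bar c=0$, we have $|\Phi(\bu)\rangle=\prod_j\mB(u_j)|\Omega\rangle$. In that case we also use the off-shell relation \cite{Skl,MMR}, \cite[Section 3.1]{BCR}, valid for every admissible $\bu$:
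\begin{equation}\label{eq:off}
\big(t(u)-\Lambda(u^2+u)\big)|\Phi(\bu)\rangle=\sum_{j=1}^N\frac{2(u+1)u_j\;\cE_j}{(2u_j+1)(u-u_j)(u+u_j+1)}\,\mB(u)\prod_{i\neq j}\mB(u_i)|\Omega\rangle .
\end{equation}

\subsection{Bases of eigenvectors}

We say that the ansatz is \emph{complete} if the following statements hold:
\begin{itemize}
\item for every $N\geq0$, the Bethe equations have exactly $\binom LN$ admissible solutions;
\item the $2^L$ corresponding polynomials $\Lambda$ are distinct;
\item for all $c$ and $\bar c$, the $2^L$ vectors \eqref{eq:BV} form a basis of $\cH$.
\end{itemize}
Our main result, proved in Section \ref{sec:pr1}, is the following.

\begin{theorem}\label{th:1}
The ansatz is complete for every length $L$ in each of the following cases.
\begin{enumerate}
\item[(i)] For some non-archimedean absolute value $|\cdot|$ on $\QQ(\alpha,\beta)$,
\begin{equation}\label{eq:cond}
\big|(\alpha+\beta)(\alpha+\beta+\alpha\beta)\big|>|2|\,\max(1,|\alpha|)^2\max(1,|\beta|)^2 .
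\end{equation}
\item[(ii)] $\alpha=\beta$ is transcendental.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:cond} never holds for $\alpha=\beta$. It holds in the following situations.
\begin{enumerate}
\item[(a)] $\alpha$ and $\beta$ are rational, and exactly one of them has an even numerator in lowest terms. Take the $2$-adic absolute value. Such pairs are dense in $\mathbb R^2$.
\item[(b)] $\alpha$ and $\beta$ are algebraic integers, and $\frac12(\alpha+\beta)(\alpha+\beta+\alpha\beta)$ is not. Take a place at which this number is not integral.
\item[(c)] $\alpha$ is arbitrary and $\beta$ is transcendental over $\QQ(\alpha)$. Extend the $2$-adic absolute value to $\QQ(\alpha)$, and put $|\sum a_i\beta^i|=\max|a_i|$. Both factors on the left of \eqref{eq:cond} then have absolute value $\max(1,|\alpha|)$.
\end{enumerate}

For example, consider the symmetric exclusion process with unit hopping rate and two reservoirs. Up to a constant and a change of basis, its generator is $H$, where $\alpha$ and $\beta$ are the sums of the injection and extraction rates at the two ends (see \cite{Fra}). If these sums are integers of opposite parity, the vectors \eqref{eq:BV} diagonalize the generator for every $L$.

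\begin{corollary}
Fix $L$. For every $\alpha\in\CC$, the ansatz is complete for all but finitely many $\beta$. It is also complete at all but finitely many points of the line $\alpha=\beta$.
\end{corollary}

Indeed, by Chevalley's theorem, completeness at length $L$ is a constructible condition on $(\alpha,\beta)$, defined over $\QQ$. On each of these lines it holds at a point which is transcendental over the field of definition of the line. It therefore holds outside a finite set.

\subsection{Resonant boundaries}

Here and in Section \ref{sec:pr2}, $|n|$ is the usual absolute value of an integer. We call $(\alpha,\beta)$ \emph{resonant} if $\alpha\beta\neq0$ and $n=1/\alpha+1/\beta$ is an integer with $|n|<L$.

\begin{theorem}\label{th:2}
Assume that the boundary matrices do not commute.
\begin{enumerate}
\item[(i)] If $(\alpha,\beta)$ is resonant, the transfer matrices have no basis of common eigenvectors. If moreover $\alpha,\beta$ are real, then for all but finitely many $u$ the matrix $t(u)$ has exactly
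\begin{equation}\label{eq:count}
\sum_{0\leq m<(L-|n|)/2}\binom Lm
\end{equation}
Jordan blocks of size $2$, and no larger block.
\item[(ii)] If $(\alpha,\beta)$ is real and not resonant, there is a basis of common eigenvectors. It can be chosen to consist of limits of rescaled Bethe vectors \eqref{eq:BV} along a sequence $\beta_i\to\beta$.
\end{enumerate}
\end{theorem}

In particular, the constant $|2|$ in \eqref{eq:cond} is optimal. The pair $\alpha=\beta=1$ gives equality for the $2$-adic absolute value, and it is resonant for all $L\geq3$.

Let us remark that excluding resonances is not enough for completeness. For $N=1$, the quotient $\cE_1/(2u_1+1)$ is a non-zero polynomial of degree at most $L$ in $u_1^2+u_1$. It vanishes at $u_1=-\frac12$ on the curve
\[
\frac1{2-\alpha}+\frac1{2-\beta}=1-L .
\]
On this curve, whose generic point is not resonant, there are fewer than $L$ admissible solutions with one root.

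\section{Proof of Theorem \ref{th:1}}\label{sec:pr1}

In Sections \ref{sec:bax}--\ref{sec:crit} we assume only that
\begin{equation}\label{eq:NR}
k_1+mk_2\neq0\quad\text{for all }m\in\mathbb Z .
\end{equation}
We reduce completeness to a statement on polynomials, which is unchanged when $k$ is multiplied by a non-zero constant. We then check this statement in cases (i) and (ii).

\subsection{Baxter equation}\label{sec:bax}

Let $Q$ be any polynomial of degree $N$, and let $y=u^2+u$. As $u\to\infty$, Taylor's formula gives
\begin{align*}
\frac{Q(y-2u)}{Q(y)}&=1-\frac{2N}{u+1}+\frac{2N(N-1)}{u^2}+O(u^{-3}),\\
\frac{Q(y+2u+2)}{Q(y)}&=1+\frac{2N}{u}+\frac{2N(N-1)}{u^2}+O(u^{-3}).
\end{align*}
Inserting this in \eqref{eq:Delta} and setting $\Lambda_0=\Delta1$, we get
\begin{equation}\label{eq:asym}
\frac{\Delta Q}{Q}=\Lambda_0+\lambda_N\,y^L+O(y^{L-1}),\qquad \lambda_N=-2N\big(k_1+(L-N)k_2\big).
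\end{equation}
We have
\begin{equation}\label{eq:gap}
\lambda_N-\lambda_M=-2(N-M)\big(k_1+(L-M-N)k_2\big),
\end{equation}
so the $\lambda_N$ are distinct under \eqref{eq:NR}. Hence all non-zero polynomial solutions of $\Delta Q=\Lambda Q$, for a given $\Lambda$, have the same degree. It follows that there is at most one monic solution.

\subsection{Wronskian equation}\label{sec:wr}

Following \cite{Nep}, we introduce the even polynomial
\[
\cW(Q,P)(u)=\frac{k(u)\,Q(u^2-u)P(u^2+u)-k(-u)\,Q(u^2+u)P(u^2-u)}{2u}.
\]
If $Q$ and $P$ are monic of degrees $m$ and $m'$, its leading term is
\begin{equation}\label{eq:lead}
\big(k_1+(m'-m)k_2\big)\,u^{2(m+m')},
\end{equation}
which is non-zero by \eqref{eq:NR}. For $0\leq N\leq L$, consider the equation
\begin{equation}\label{eq:W}
\cW(Q,P)=\gamma\,u^{2L}\quad\text{for some }\gamma\in\CC,\qquad \deg Q\leq N,\quad\deg P\leq L-N ,
\end{equation}
where $Q$ and $P$ are non-zero and taken up to scalars. It consists of $L$ bilinear equations on $\mathbb P^N\times\mathbb P^{L-N}$. By \eqref{eq:lead}, every solution has $\deg Q=N$, $\deg P=L-N$ and $\gamma\neq0$.

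Let us use \eqref{eq:W} at $u$ and at $u+1$ to eliminate $u^{2L+1}$ and $(u+1)^{2L+1}$ from \eqref{eq:Delta}. Two terms cancel, and we obtain $\Delta Q=\Lambda Q$, where the polynomial $\Lambda$ is given by
\begin{multline}\label{eq:Lam}
2\gamma(2u+1)\Lambda(u^2+u)=k(u)k(u+1)\,Q(u^2-u)P\big((u+1)(u+2)\big)\\
-k(-u)k(-u-1)\,Q\big((u+1)(u+2)\big)P(u^2-u).
\end{multline}

\begin{lemma}\label{lem:adm}
Let $(Q,P)$ solve \eqref{eq:W}. If the roots of $Q$ are simple and different from $-\frac14$, then $Q$ defines an admissible solution of the Bethe equations.
\end{lemma}

\begin{proof}
Suppose $Q(0)=0$. Equation \eqref{eq:W} at $u=1$ gives $P(0)\neq0$, and at $u=0$ it gives $k_0Q'(0)P(0)=0$. This contradicts the simplicity of the roots. Writing the roots as $u_j^2+u_j$, we thus have $u_j\notin\{0,-\frac12,-1\}$.

Equation \eqref{eq:W} at $u_j$ and at $u_j+1$ now shows that $Q(u_j^2-u_j)$ and $Q((u_j+1)(u_j+2))$ are non-zero. Together with simplicity, this gives the conditions on $u_i\pm u_j$. Since $Q$ divides $\Delta Q$, the right-hand side of \eqref{eq:Delta} vanishes at $u_j$, which is the equation $\cE_j=0$. It also shows that $k(u_j)$ and $k(-u_j-1)$ can only vanish together. But their difference is $(2u_j+1)(k_1-k_2)\neq0$.
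\end{proof}

We call a solution of \eqref{eq:W} \emph{transverse} if the linearized equation
\begin{equation}\label{eq:lin}
\cW(\dot Q,P)+\cW(Q,\dot P)=0,\qquad \deg\dot Q<N,\quad\deg\dot P<L-N,
\end{equation}
has only the zero solution. Suppose that $(\dot Q,\dot P)$ is a non-zero solution. Then $\dot Q\neq0$, by \eqref{eq:lead}. Applying \eqref{eq:Lam} to $Q+\epsilon\dot Q$ and $P+\epsilon\dot P$ with $\epsilon^2=0$, we get a polynomial $\dot\Lambda$ such that
\begin{equation}\label{eq:dual}
\Delta(Q+\epsilon\dot Q)=(\Lambda+\epsilon\dot\Lambda)(Q+\epsilon\dot Q).
\end{equation}
By \eqref{eq:asym}, the polynomial $\dot\Lambda Q=\Delta\dot Q-\Lambda\dot Q$ has degree exactly $L+\deg\dot Q$. Therefore
\begin{equation}\label{eq:dot}
\dot\Lambda\neq0\qquad\text{and}\qquad\deg\dot\Lambda\leq L-1 .
\end{equation}

\subsection{A criterion for completeness}\label{sec:crit}

\begin{proposition}\label{prop}
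Assume \eqref{eq:NR}. Suppose that, for $0\leq N\leq L$, every solution $(Q,P)$ of \eqref{eq:W} is transverse, and the roots of $Q$ are simple and different from $-\frac14$. Then the ansatz is complete.
\end{proposition}

\begin{proof}
By B\'ezout's theorem, $L$ hypersurfaces of bidegree $(1,1)$ which intersect transversally in $\mathbb P^N\times\mathbb P^{L-N}$ have $\binom LN$ common points. The map $P\mapsto\cW(Q,P)$ is injective, so these points have distinct $Q$. Lemma \ref{lem:adm} then gives $\binom LN$ admissible solutions with $N$ roots.

Take first $c=1$ and $\bar c=0$. By \eqref{eq:B}, the component of $|\Phi(\bu)\rangle$ along $|\Omega\rangle$ is
\begin{equation}\label{eq:vac}
\prod_{j=1}^Nu_j^{L+1}(u_j+1)^L ,
\end{equation}
which is non-zero for every admissible $\bu$. By Section \ref{sec:bax}, different admissible solutions have different eigenvalues $\Lambda$. Their Bethe vectors are therefore linearly independent. We already have $2^L$ of them, so there is no other admissible solution.

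The vectors with at most $N$ roots lie in $\cH_{\leq N}$, and their number is $\dim\cH_{\leq N}$. Hence the $\cH_N$-components of the vectors with exactly $N$ roots form a basis of $\cH_N$. For arbitrary $c$ and $\bar c$, the vector \eqref{eq:BV} still lies in $\cH_{\leq N}$, and its $\cH_N$-component $\prod_j\mB_0(u_j)|\Omega\rangle$ is unchanged. So the Bethe vectors form a basis for all $c$ and $\bar c$.
\end{proof}

\subsection{Reduction modulo $2$: case (i)}\label{sec:mod2}

Extend the absolute value to $\CC$. For a polynomial $Z$, let $\|Z\|$ be the largest absolute value of its coefficients. By Gauss's lemma this norm is multiplicative. It is also unchanged by the substitutions $y=u^2\pm u$. A congruence modulo $2$, or modulo $4$, means that the difference has norm at most $|2|$, or $|4|$.

Rescale $k$ so that $\|k\|=1$. Condition \eqref{eq:cond} becomes
\begin{equation}\label{eq:cond2}
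|k_1(k_1+k_2)|>|2| .
\end{equation}
In particular $|2|<1$. Condition \eqref{eq:NR} holds, since $k_1=-mk_2$ would give $k_1(k_1+k_2)=m(m-1)k_2^2$ with $m(m-1)$ even.

For $Z\in\CC[y]$, put
\[
\cL Z(u)=k_1Z(u^2+u)+k(u)Z'(u^2+u).
\]
If $\|Z\|=1$, then
\[
k(u+1)\,\cL Z(u)+k(u)\,\cL Z(u+1)\equiv k_1(k_1+k_2)\,Z(u^2+u)\pmod2 .
\]
By \eqref{eq:cond2}, we deduce that
\begin{equation}\label{eq:key}
\|\cL Z\|>|2|\qquad\text{whenever }\|Z\|=1 .
\end{equation}

\paragraph{Roots of $Q$.}
Let $(Q,P)$ solve \eqref{eq:W}, with $\|Q\|=\|P\|=1$, and put $X=QP$. The divided derivatives $Q^{[m]}=Q^{(m)}/m!$ and $P^{[m]}$ have norm at most $1$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\cW(Q,P)(u)=k_1X+\sum_{m\geq1}(2u)^{m-1}\Big(k(u)\,QP^{[m]}-k(-u)\,Q^{[m]}P\Big),
\end{equation}
where $X$, $Q$, $P$ and their derivatives are evaluated at $u^2-u$. Hence
\begin{equation}\label{eq:LX}
\cL X\equiv\gamma u^{2L}\pmod 2,
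\end{equation}
and $|\gamma|>|2|$ by \eqref{eq:key}.

Let $x$ be a root of $X$, and put $\rho=\max(1,|x|^{1/2})$. The equation $w^2+w=x$ has a solution with $|w|=\rho$. Both sides of \eqref{eq:LX} have degree at most $2L$, so evaluation at $w$ gives $|k(w)X'(x)|=|\gamma|\rho^{2L}$. Since $|k(w)|\leq\rho^2$, we get
\[
|X'(x)|>|2|\,\rho^{2L-2}.
\]
Thus $x$ is a simple root. On the other hand, $X/(y-x)$ has degree $L-1$ and norm $\rho^{-2}$, so $|X'(x)|\leq\rho^{2L-4}$. It follows that $|x|\leq\rho^2<|2|^{-1}$, which excludes $x=-\frac14$.

\paragraph{Transversality.}
Suppose that \eqref{eq:lin} has a non-zero solution. By \eqref{eq:Delta},
\[
(2u+1)\Lambda(u^2+u)Q(u^2+u)=(u+1)^{2L+1}k(u)Q(u^2-u)+O(u^{2L+1})
\]
as a power series in $u$. We have $Q(0)\neq0$ by Lemma \ref{lem:adm}, so $\Lambda(0)=k_0\neq0$. By \eqref{eq:dual}, we may take the logarithmic variation:
\[
\frac{\dot\Lambda}{\Lambda}(u^2+u)=\frac{\dot Q}{Q}(u^2-u)-\frac{\dot Q}{Q}(u^2+u)+O(u^{2L+1}).
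\]
The difference on the right is odd in $u$. Multiplying by the even polynomial $\Lambda(u^2+u)\Lambda(u^2-u)$, we see that $\dot\Lambda(u^2+u)\Lambda(u^2-u)$ contains none of the monomials $1,u^2,\dots,u^{2L}$. In particular $\dot\Lambda=yZ$ for a polynomial $Z$. By \eqref{eq:dot}, $\deg Z\leq L-2$, and we can rescale $(\dot Q,\dot P)$ so that $\|Z\|=1$. The polynomial
\[
G(u)=(u+1)\,Z(u^2+u)\,\Lambda(u^2-u)
\]
then contains none of the monomials $u,u^3,\dots,u^{2L-1}$.

Definition \eqref{eq:Delta} gives $\|\Delta Q-\Lambda_0Q\|\leq|2|$, hence $\Lambda\equiv\Lambda_0$ modulo $2$. Therefore $\|G\|\leq1$ and
\[
G\equiv(u+1)^{2L+2}k(u)Z(u^2+u)\pmod{(2,\,u^{2L+1})}.
\]
The derivative of an even monomial vanishes modulo $2$. Differentiating, we thus obtain
\[
0\equiv G'\equiv(u+1)^{2L+2}\,\cL Z\pmod{(2,\,u^{2L})}.
\]
Now $u+1$ is invertible modulo $u^{2L}$, and $\deg\cL Z<2L$. Hence $\cL Z\equiv0$ modulo $2$, which contradicts \eqref{eq:key}. Proposition \ref{prop} applies, and case (i) is proved.

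\subsection{A conserved charge}\label{sec:charge}

For the pairs $(\alpha,\beta)$ of example (a), the Bethe vectors diagonalize $t_0(u)$. By \eqref{eq:asym}, as $u\to\infty$,
\begin{equation}\label{eq:t0}
t_0(u)=\Lambda_0(u^2+u)+\lambda_Nu^{2L}+O(u^{2L-1})\qquad\text{on }\cH_N .
\end{equation}
This is a polynomial identity in $\alpha,\beta$, so it holds for all their values. It was computed directly in \cite{Fra}, where it is used to relate the diagonal and triangular chains. We need this relation in the following form.

Let $J$ be the coefficient of $u^{2L}$ in $t(u)-\Lambda_0(u^2+u)$. It commutes with $t(u)$ and is block triangular, with scalar diagonal blocks $\lambda_0,\dots,\lambda_L$. Suppose that these numbers are distinct. Then the eigenspace of $J$ for $\lambda_N$ lies in $\cH_{\leq N}$ and projects isomorphically onto $\cH_N$. The projection intertwines $t(u)$ with $t_0(u)$. If in addition $\alpha,\beta$ are real, Section \ref{sec:exc} shows that the matrices $t(u)$ are simultaneously diagonalizable.

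\subsection{Reduction modulo $4$: case (ii)}

Put $p=1/\alpha$ and rescale $k$ to $k(u)=(u+p)^2$. Condition \eqref{eq:NR} holds. The hypotheses of Proposition \ref{prop} are preserved by automorphisms of $\CC$, so we may assume that $p$ is real.

Extend the $2$-adic absolute value to $\QQ(p)$ by $|\sum a_ip^i|=\max|a_i|$, and then to $\CC$. The residue field $\FF$ is algebraically closed of characteristic $2$. The image of $p$, still written $p$, is transcendental over $\FF_2$. Let $\FF_{\rm s}$ be the separable closure of $\FF_2(p)$ in $\FF$. The argument rests on the fact that
\begin{equation}\label{eq:sqrt}
\sqrt p\notin\FF_{\rm s}.
\end{equation}

\paragraph{The reduced equation.}
Let $(Q,P)$ solve \eqref{eq:W}, with $\|Q\|=\|P\|=1$. Put
\[
X=QP,\qquad Y_1=QP'-Q'P,\qquad Y_2=QP^{[2]}-Q^{[2]}P .
\]
We use variables $r$ and $s=1-r$, with $y=r^2-r=s^2-s$. Since $k_1=2p$ and $k(-u)\equiv k(u)$ modulo $4$, formula \eqref{eq:taylor} gives
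\begin{equation}\label{eq:mod4}
\begin{aligned}
\gamma r^{2L}&\equiv2pX+k(r)(Y_1+2rY_2),\\
\gamma s^{2L}&\equiv2pX+k(s)(Y_1+2sY_2)
\end{aligned}\pmod 4 .
\end{equation}
Eliminating $Y_1$, we find
\[
\gamma\big(r^{2L}k(s)-s^{2L}k(r)\big)\equiv2p\big(k(s)-k(r)\big)X+2(r-s)k(r)k(s)Y_2\pmod4 .
\]
We denote reduction to $\FF$ by a tilde, and define two polynomials of $\FF_2(p)[y]$:
\[
\chi=r^L(s+p)+s^L(r+p),\qquad \kappa=(r+p)(s+p)=y+p^2+p .
\]
The factor multiplying $\gamma$ reduces to $\chi^2\neq0$, so $|\gamma|\leq|2|$. Let $g\in\FF$ be the reduction of $\gamma/2$. Dividing by $2$ and reducing, we get
\[
g\chi^2=p\widetilde X+\kappa^2\widetilde Y_2 .
\]
Moreover, \eqref{eq:mod4} gives $\widetilde X'=\widetilde Y_1=0$, so $\widetilde X$ is a square. We can therefore write $\widetilde Q=DQ_1^2$ and $\widetilde P=DP_1^2$, with $D$ monic and squarefree. Put $V=Q_1P_1$. In characteristic $2$ we have $(DQ_1^2)^{[2]}=D^{[2]}Q_1^2+D(Q_1')^2$, and likewise for $P_1$. Hence $\widetilde X=(DV)^2$ and $\widetilde Y_2=(DV')^2$. Taking square roots,
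\begin{equation}\label{eq:V}
\sqrt g\,\chi=D\,(\sqrt p\,V+\kappa V').
\end{equation}
The last factor has the same degree as $V$, because $\sqrt p+\deg V\neq0$. It follows that $g\neq0$, that $D$ divides $\chi$, and that $\deg\widetilde X=2\deg\chi$.

\paragraph{Roots of $V$.}
At a zero of $\chi$, none of $r$, $s$, $r+p$, $s+p$ vanishes. The logarithmic derivative of $r^L(s+p)/\big(s^L(r+p)\big)$ with respect to $r$ is $L/y+1/\kappa$. This equals $1/\kappa$ for $L$ even and $(p^2+p)/(y\kappa)$ for $L$ odd, so it does not vanish. The roots of $\chi$ are thus simple, lie in $\FF_{\rm s}$, and are not roots of $\kappa$. Hence $A=\chi/D$ belongs to $\FF_{\rm s}[y]$, and is squarefree and prime to $\kappa$.

Differentiating $\sqrt g\,A=\sqrt p\,V+\kappa V'$ gives $\sqrt g\,A'=(\sqrt p+1)V'$, since $V''=0$. Therefore
\[
\sqrt p\,(\sqrt p+1)\,V=\sqrt g\,\big((\sqrt p+1)A+\kappa A'\big).
\]
Suppose that $V$ vanishes at $z\in\FF_{\rm s}$. Then \eqref{eq:sqrt} forces $A(z)=0$, and so $\kappa(z)A'(z)=0$, which is impossible. We conclude that \emph{$V$ has no root in $\FF_{\rm s}$}.

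\paragraph{Roots of $Q$.}
Suppose that $x$ is a multiple root of $Q$ with $|x|\leq1$. Then $\tilde x$ is a multiple root of $DQ_1^2$, so $V(\tilde x)=0$. We also have $X(x)=Y_1(x)=0$. Evaluate \eqref{eq:mod4} at a point with $r^2-r=x$, divide by $2$ and reduce. This gives, in $\FF$,
\[
g\,r^{2L}=r\,k(r)\widetilde Y_2(\tilde x),\qquad g\,s^{2L}=s\,k(s)\widetilde Y_2(\tilde x).
\]
Since $g\neq0$, either $\tilde x=rs=0$, or $rs\neq0$ and $r^{2L-1}k(s)=s^{2L-1}k(r)$. In the second case $k(r)k(s)\neq0$, because $k(r)+k(s)=1$. The logarithmic derivative of the ratio of the two sides is then $1/(rs)\neq0$. So $r$ is a simple root of a polynomial over $\FF_2(p)$. In both cases $\tilde x\in\FF_{\rm s}$, a contradiction.

It remains to consider the roots with $|x|>1$. Counted with multiplicity, $X$ has $L-\deg\widetilde X$ of them. As a polynomial in $r$, $\chi$ has leading term $r^L$ for $L$ even, and $\big(p+\binom L2\big)r^{L-1}$ for $L$ odd. Hence $\deg\widetilde X=2\lfloor L/2\rfloor$. There is thus no such root for $L$ even. For $L$ odd there is exactly one, and it is simple. In that case, let $\ell$ be the leading coefficient of $X$. By \eqref{eq:lead}, $\gamma=(2p+L-2N)\ell$, so $|\ell|=|\gamma|=|2|$. As $\|X\|=1$, this root has $|x|=|\ell|^{-1}=|2|^{-1}$, and it differs from $-\frac14$. All roots of $Q$ are therefore simple and different from $-\frac14$.

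\paragraph{Transversality.}
Take $c=1$ and $\bar c=0$, and suppose that \eqref{eq:lin} has a non-zero solution. By Lemma \ref{lem:adm}, $Q$ comes from an admissible set $\bu$. Then $Q+\epsilon\dot Q$ comes from parameters $u_j+\epsilon\dot u_j$, which satisfy the Bethe equations modulo $\epsilon^2$ by \eqref{eq:dual}. The term of order $\epsilon$ in \eqref{eq:off} reads
\[
\big(t(u)-\Lambda(u^2+u)\big)|\dot\Phi\rangle=\dot\Lambda(u^2+u)\,|\Phi(\bu)\rangle .
\]
By \eqref{eq:dot} and \eqref{eq:vac}, the right-hand side is non-zero for generic $u$. It is an eigenvector with eigenvalue $\Lambda(u^2+u)$, so $t(u)$ is not diagonalizable. Since $p$ is real, this contradicts Section \ref{sec:charge}. Proposition \ref{prop} applies, and Theorem \ref{th:1} is proved.

\section{Proof of Theorem \ref{th:2}}\label{sec:pr2}

Since the boundaries do not commute, $(\alpha,\beta)\neq(0,0)$. By \eqref{eq:gap}, the numbers $\lambda_0,\dots,\lambda_L$ are then distinct unless $(\alpha,\beta)$ is resonant. In the resonant case, $\lambda_M=\lambda_N$ with $M<N$ holds exactly when $M+N=L+n$.

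\subsection{Non-resonant case}

Choose real numbers $\beta_i\to\beta$, each transcendental over $\QQ(\alpha)$. The ansatz is complete at $(\alpha,\beta_i)$. The $\cH_N$-components $\psi$ of the Bethe vectors with $N$ roots are eigenvectors of $t_0(u)$ with distinct eigenvalues, so they are orthogonal. Rescale them to unit length. Along a subsequence, they converge to an orthonormal basis of $\cH_N$.

The rescaled Bethe vectors are $\Pi_N\psi$, where $\Pi_N$ is the spectral projector of $J$ for $\lambda_N$. This projector is continuous at $\beta$, and it maps $\cH_N$ isomorphically onto the eigenspace. Hence the rescaled Bethe vectors converge to a basis of $\cH$, made of common eigenvectors. This proves (ii).

\subsection{Resonant case}

Here $\beta\neq0$. Conjugating both boundary matrices by a constant matrix replaces $t(u)$ by a similar family. With a unipotent upper triangular matrix, we can replace $(c,\bar c)$ by $(c+\alpha\bar c/\beta,\,0)$. We thus assume $\bar c=0$ and $c\neq0$. By \eqref{eq:t0} and Appendix \ref{app}, $t(u)-\Lambda_0(u^2+u)$ has degree at most $2L$, and
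\begin{equation}\label{eq:J}
J=\lambda_N+c\,\cS\quad\text{on }\cH_N,\qquad \cS=\sum_{i=1}^L\sigma_i^+\Big(1+\beta\sum_{j<i}\sigma^z_j\Big).
\end{equation}

\begin{lemma}\label{lem:lef}
For $0\leq M<N\leq L$, the map $\cS^{N-M}:\cH_N\to\cH_M$ has rank $\min\big(\binom LM,\binom LN\big)$.
\end{lemma}

\begin{proof}
We call weight the eigenvalue of $\Sigma=\sum_j\sigma_j^z$. We show by induction on $L$ that, for all $d\geq0$, $\cS^d$ is injective on vectors of weight $-d$. The cases $L=0$ and $d=0$ are trivial.

Adding a site replaces $\cS$ by $\cS\otimes1+(1+\beta\Sigma)\otimes\sigma^+$. A vector of weight $-d$ has the form $v\otimes|{\uparrow}\rangle+v'\otimes|{\downarrow}\rangle$, where $v$ and $v'$ have weights $-d-1$ and $-d+1$. Since $\sum_{i=0}^{d-1}\big(1+\beta(-d+1+2i)\big)=d$, its image under the $d$-th power is
\[
\big(\cS^dv+d\,\cS^{d-1}v'\big)\otimes|{\uparrow}\rangle+\cS^dv'\otimes|{\downarrow}\rangle .
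\]
If this vanishes, applying $\cS$ to the first component gives $\cS^{d+1}v=0$, so $v=0$. Then $\cS^{d-1}v'=0$, so $v'=0$.

By equality of dimensions, $\cS^d$ is a bijection from weight $-d$ to weight $d$. If $M+N\geq L$, the map of the lemma is the first part of the bijection $\cH_N\to\cH_{L-N}$, so it is injective. If $M+N\leq L$, it is the last part of the bijection $\cH_{L-M}\to\cH_M$, so it is surjective.
\end{proof}

Let $M<N$ with $M+N=L+n$, and put $\lambda=\lambda_M=\lambda_N$ and $\mu=\min\big(\binom LM,\binom LN\big)$. The generalized eigenspace $U$ of $J$ for $\lambda$ has dimension $\binom LM+\binom LN$. For $v=\sum v_m$ with $v_m\in\cH_m$, the equation $Jv=\lambda v$ reads
\[
(\lambda_m-\lambda)v_m+c\,\cS v_{m+1}=0,\qquad 0\leq m\leq L .
\]
It determines all the components in terms of $v_M$ and $v_N$, and leaves the single constraint $\cS^{N-M}v_N=0$. By Lemma \ref{lem:lef}, $J-\lambda$ has rank $\mu>0$ on $U$. So $J$ is not diagonalizable, and there is no basis of common eigenvectors.

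Now let $\alpha,\beta$ be real. The spaces $U$ and $U_0=U\cap\cH_{\leq M}$ are invariant under $t(u)$. The actions on $U_0$ and on $U/U_0$ are those of $t_0(u)$ on $\cH_M$ and on $\cH_N$, which are diagonalizable. Hence the nilpotent part of $t(u)$ on $U$ vanishes on $U_0$ and takes values in $U_0$. Its square is zero, and its rank is at most $\mu$.

On a commuting family, taking the nilpotent part is a linear operation. The nilpotent part of $t(u)$ on $U$ is therefore a polynomial in $u$, with leading coefficient $J-\lambda$. So its rank equals $\mu$ for all but finitely many $u$. On the generalized eigenspace of a value $\lambda_m$ which is not repeated, $t(u)$ is diagonalizable. Summing $\mu$ over the pairs $(M,N)$ gives \eqref{eq:count}, and this proves (i).

\section{Conclusion}

For the homogeneous open XXX chain with triangular or diagonal boundaries, we have shown that the Bethe vectors of \cite{BCR} form a basis at every length, under condition \eqref{eq:cond} or for equal transcendental strengths. For non-commuting boundaries with real strengths, resonance is the only obstruction to diagonalizability, and the resulting Jordan blocks have been counted.

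Our conditions are sufficient, and we do not describe the full exceptional set at a given length. In particular, they do not cover free ends, $\alpha=\beta=0$. There, Gainutdinov, Hao, Nepomechie and Sommese \cite{GHNS} conjecture that the number of solutions with $N\leq L/2$ roots is $\binom LN-\binom L{N-1}$. It would also be useful to know the Jordan form of $H$ itself at resonance, and to extend Theorem \ref{th:1} to higher spins.

\appendix
\section{Expansion of the off-diagonal term}\label{app}

We derive the operator $\cS$ of \eqref{eq:J}; its mirror image appears in \cite{Fra}. For $\bar c=0$,
\[
t(u)-t_0(u)=\frac{c\,u}2\Big(T_{11}\widehat T_{21}+T_{21}\widehat T_{22}+\beta(u+1)\big(T_{11}\widehat T_{21}-T_{21}\widehat T_{22}\big)\Big).
\]
Put $\pi_j^\pm=\frac12(1\pm\sigma_j^z)$ and $S^+=\sum_i\sigma_i^+$. Expanding the products of $R$-matrices, we get
\begin{gather*}
T_{11}=u^L+u^{L-1}\sum_j\pi_j^++\cdots,\qquad \widehat T_{22}=u^L+u^{L-1}\sum_j\pi_j^-+\cdots,\\
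T_{21}=u^{L-1}S^++u^{L-2}\sum_i\sigma_i^+\Big(\sum_{j>i}\pi_j^++\sum_{j<i}\pi_j^-\Big)+\cdots,
\end{gather*}
and $\widehat T_{21}$ is obtained from $T_{21}$ by exchanging $j<i$ and $j>i$. Since $\pi_i^+\sigma_i^+=\sigma_i^+\pi_i^-$, it follows that
\begin{align*}
T_{11}\widehat T_{21}+T_{21}\widehat T_{22}&=2u^{2L-1}S^++O(u^{2L-2}),\\
T_{11}\widehat T_{21}-T_{21}\widehat T_{22}&=2u^{2L-2}\sum_{j<i}\sigma_i^+\sigma_j^z+O(u^{2L-3}).
\end{align*}
Hence $t(u)-t_0(u)=c\,u^{2L}\cS+O(u^{2L-1})$.

\end{document}
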